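\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the planar disk]{A short proof of an improved Weyl remainder estimate for the planar disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Guo, W. Wang and Z. Wang \cite{GWW} showed that the two-term Weyl formula for the Dirichlet or Neumann Laplacian on the planar disk holds with remainder $O(\mu^{2/3-1/495})$. We give a short proof, which yields the slightly better bound $O(\mu^{2/3-1/348}\log\mu)$. One lemma on Bessel functions serves both to count the eigenvalues and to transform the resulting exponential sums. Four applications of the Cauchy--Schwarz inequality then produce the saving.
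\end{abstract}

\subjclass[2020]{Primary 35P20, 11P21}
\keywords{Weyl law, planar disk, Bessel function, exponential sum.}

\maketitle

\section{Introduction}\label{sec:intro}

For a bounded planar domain $D$ with piecewise smooth boundary, let $\mathcal N_D(\mu)$ count the eigenvalues of the Dirichlet or Neumann Laplacian on $D$ that do not exceed $\mu^2$. Write
\[
\mathcal N_D(\mu)=\frac{\mathrm{Area}(D)}{4\pi}\mu^2\mp\frac{\mathrm{Length}(\partial D)}{4\pi}\mu+\mathcal R_D(\mu),
\]
where the upper sign belongs to the Dirichlet problem. H. Weyl \cite{Weyl} predicted that $\mathcal R_D(\mu)=o(\mu)$, and V. Ivrii \cite{Ivrii} confirmed this for smooth domains whose periodic billiard trajectories form a null set. When the variables separate one can hope to save a power of $\mu$. For the square this is the Gauss circle problem.

For the disk, N. Kuznetsov and B. Fedosov \cite{KF} and Y. Colin de Verdi\`ere \cite{CdV} obtained $\mathcal R_{disk}(\mu)=O(\mu^{2/3})$ by comparing the eigenvalues with the lattice points in a domain with two cusps. J. Guo, W. Wang and Z. Wang \cite{GWW} lowered the exponent to $2/3-1/495$. Their proof uses Olver's asymptotics for Bessel zeros and a two-dimensional van der Corput method adapted to the unbounded curvature at the cusps.

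Smaller exponents have since been reached with deeper tools. J. Guo, W. M\"uller, W. Wang and Z. Wang \cite{GMWW} (for the Dirichlet problem) and M. Huxley \cite{Hux24} (for both problems) obtained $131/208+\epsilon$ from the discrete Hardy--Littlewood method of \cite{Hux03}. J. Guo, T. Jiang, Z. Wang and X. Yang \cite{GJWY} obtained $0.6289\ldots$ from estimates that rest on decoupling. The passage from eigenvalues to lattice points has also been streamlined, by D. Sher \cite{Sher} and by N. Filonov, M. Levitin, I. Polterovich and D. Sher \cite{FLPS1,FLPS2}, who work with the phase of the Bessel functions.

Our purpose is to prove the theorem of \cite{GWW} by elementary means. The argument happens to give a little more.

\begin{theorem}\label{thm:main}
Under the Dirichlet as well as the Neumann boundary condition,
\[
\mathcal R_{disk}(\mu)=O\big(\mu^{2/3-1/348}\log\mu\big).
\]
In particular $\mathcal R_{disk}(\mu)=O(\mu^{2/3-1/495})$.
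\end{theorem}

Taking limits from the left gives the same bound when only the eigenvalues strictly below $\mu^2$ are counted, as in \cite{GWW}. By scaling we may assume that the radius is $1$, so that the main term is $\mu^2/4\mp\mu/2$.

The associated lattice point problem concerns the region under the graph of
\[
G(t)=\frac1\pi\Big(\sqrt{\mu^2-t^2}-t\arccos\frac t\mu\Big),\qquad 0\le t\le\mu .
\]
We count its points column by column. With $\psi(t)=t-\lfloor t\rfloor-1/2$, the estimate we need is the following.

\begin{theorem}\label{thm:lattice}
Let $M=\lfloor\mu-\mu^{3/5}\rfloor$. Uniformly in $b\in\mathbb R$,
\[
\sum_{n=0}^{M}\psi\big(G(n)+b\big)=O\big(\mu^{2/3-1/348}\log\mu\big).
\]
\end{theorem}

The proof turns on one observation. Up to a constant, $\pi G(n)$ is the asymptotic phase of $J_n(\mu)+iY_n(\mu)$, and it is homogeneous of degree one in $(n,\mu)$. Hence the multiple $2\pi hG(n)$, which appears in the Fourier expansion of $\psi(G(n)+b)$, is again a Bessel phase, now of order $2hn$ and argument $2h\mu$. The classical integral for Bessel functions then converts a sum over $n$ into sums of only $h$ terms, of the form
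\[
\sum_m \exp\big(2ih\mu\sin(\alpha+\pi m/h)\big).
\]
This step replaces Poisson summation and stationary phase, and it needs no decomposition near the cusp. Since a difference of two shifted sines is a multiple of a shifted sine, the short sums keep their form under differencing. After four differencings they can be treated as Riemann sums.

\begin{remark}
The exponent in Theorem \ref{thm:main} is weaker than those of \cite{GMWW,Hux24,GJWY}; the gain is in the proof. Besides separation of variables, we quote only the classical formulas \eqref{eq:mcmahon}--\eqref{eq:schlafli} and the Erd\H os--Tur\'an inequality. No uniform expansion of Bessel functions and no exponential sum estimate is taken from the literature.

Several of the ingredients are well known. The formula \eqref{eq:count} for the number of Bessel zeros appears, with explicit error terms, in \cite{FLPS2}. Our derivation is the standard Pr\"ufer form of the Liouville--Green approximation (for the latter see \cite[Chapter 6]{Olver}). Sums of $\psi$ were used for the disk in \cite{GMWW}. Transforming a sum and then differencing it is van der Corput's scheme \cite{GK}, which also underlies \cite{GWW}. Finally, $2h\sin(\pi m/h)$ is the length of a periodic billiard orbit, and physicists derive sums over these orbits from the Bessel phase by Poisson summation and stationary phase; see for instance \cite{SPSUS}. The step that we have not seen elsewhere is the use of homogeneity in Lemma \ref{lem:transform}.
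\end{remark}

{\it Notations:} We put $e(t)=\exp(2\pi it)$. Both $f\lesssim g$ and $f=O(g)$ stand for $|f|\le Cg$ with an absolute constant $C$, and $f\asymp g$ stands for $f\lesssim g\lesssim f$. Throughout, $\mu\ge10$.

Section \ref{sec:bessel} contains the lemma on Bessel functions, and Section \ref{sec:sums} the bound for the short sums. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice} and Theorem \ref{thm:main} in Section \ref{sec:spectrum}.

\section{Bessel Function Results}\label{sec:bessel}

Let $n\ge0$ be an integer. In the Dirichlet case put $s=1/4$ and let $x_{n,1}<x_{n,2}<\cdots$ be the positive zeros of $J_n$. In the Neumann case put $s=3/4$ and take the positive zeros of $J_n'$ instead, with the usual convention that the list for $n=0$ starts with $x_{0,1}=0$. Set
\[
N_n(x)=\#\{k: x_{n,k}\le x\}.
\]
The eigenvalues of the unit disk are the numbers $x_{|n|,k}^2$ with $n\in\mathbb Z$, $k\ge1$, and $x_{n,1}\ge n$ (see \cite[9.5.2]{AS}). Therefore
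\begin{equation}\label{eq:separation}
\mathcal N_{disk}(\mu)=\sum_{|n|\le\mu}N_{|n|}(\mu).
\end{equation}

We use three classical formulas. The first two are the asymptotics of McMahon and Hankel for \emph{fixed} $n$ (\cite[9.5.12, 9.5.13, 9.2.3]{AS}):
\begin{align}
x_{n,k}&=(k+n/2-s)\pi+o(1) &&(k\to\infty),\label{eq:mcmahon}\\
\sqrt{\pi x/2}\,\big(J_n(x)+iY_n(x)\big)&=e^{i(x-n\pi/2-\pi/4)}+o(1) &&(x\to\infty).\label{eq:hankel}
\end{align}
The third is the identity of Bessel and Schl\"afli, valid for $x>0$ (\cite[9.1.21, 9.1.22]{AS}):
\begin{equation}\label{eq:schlafli}
\begin{split}
J_n(x)+iY_n(x)={}&\frac1\pi\int_0^\pi e^{i(x\sin t-nt)}\,dt\\
&-\frac i\pi\int_0^\infty\big(e^{nt}+(-1)^ne^{-nt}\big)e^{-x\sinh t}\,dt .
\end{split}
\end{equation}

For $x>n$ define
\[
p=\sqrt{x^2-n^2},\qquad \Phi=p-n\arccos\frac nx,\qquad \varepsilon=\frac{x^2}{p^3}.
\]
As functions of $(n,x)$ these are homogeneous of degrees $1$, $1$ and $-1$. We have $\Phi(n,\mu)=\pi G(n)$ and
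\begin{equation}\label{eq:sizes}
0\le\Phi\le p,\qquad \varepsilon\le x^{1/2}(x-n)^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:bessel}
Uniformly for integers $n\ge0$ and real $x>n$,
\begin{equation}\label{eq:count}
N_n(x)=\big\lfloor \Phi/\pi+s+O(\varepsilon)\big\rfloor .
\end{equation}
If moreover $\varepsilon\le1$, then
\begin{equation}\label{eq:integral}
e^{i(\Phi-\pi/4)}=\sqrt{\frac{p}{2\pi}}\int_0^\pi e^{i(x\sin t-nt)}\,dt+O\Big(\varepsilon+\frac{p^{1/2}}{x-n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and let primes denote derivatives in $x\in(n,\infty)$. We have $p'=x/p$, $\Phi'=p/x$ and
\begin{equation}\label{eq:eps}
-\varepsilon'=\varepsilon\Big(\frac{3x}{p^2}-\frac2x\Big)\ge\frac{\varepsilon x}{p^2}=\varepsilon^2\Phi'.
\end{equation}
Let $y$ be $J_n$ or $Y_n$. Since $y$ and $y'$ have no common zero, we can write
\[
Z:=\sqrt{\pi/2}\,\big(p^{1/2}y-ip^{-1/2}xy'\big)=e^{\rho+i\theta}
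\]
with smooth real functions $\rho$ and $\theta$. Bessel's equation $(xy')'=-p^2y/x$ gives $Z'=i(p/x)Z+(x/2p^2)\overline Z$, that is,
\begin{equation}\label{eq:prufer}
(\rho+i\theta)'=i\Phi'+\tfrac12\varepsilon\Phi'e^{-2i\theta}.
\end{equation}
In particular
\begin{equation}\label{eq:theta}
\theta'=\Phi'-\tfrac12\varepsilon\Phi'\sin2\theta .
\end{equation}
By \eqref{eq:eps} and \eqref{eq:theta},
\[
(\varepsilon e^{-2i\theta})'=-2i\varepsilon\Phi'e^{-2i\theta}+O(|\varepsilon'|).
\]
So by \eqref{eq:prufer} the function $\rho+i\theta-i\Phi-\frac i4\varepsilon e^{-2i\theta}$ has derivative $O(|\varepsilon'|)$. As $\varepsilon$ decreases to $0$, this function has a limit $c$ at infinity, and integration from $x$ to $\infty$ yields
\[
\rho+i\theta=i\Phi+c+O(\varepsilon).
\]

To find $c$, let $x\to\infty$. Then $\Phi=x-n\pi/2+o(1)$ and $\sqrt{\pi p/2}\,y=\operatorname{Re}Z=\operatorname{Re}e^{c+i\Phi}+o(1)$. Comparison with \eqref{eq:hankel} shows that $e^c=e^{-i\tau}$, where $\tau=\pi/4$ for $y=J_n$ and $\tau=3\pi/4$ for $y=Y_n$. After adding a multiple of $2\pi$ to $\theta$ we thus have
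\begin{equation}\label{eq:debye}
\rho=O(\varepsilon),\qquad \theta=\Phi-\tau+O(\varepsilon).
\end{equation}

If $\varepsilon\le1$, then taking the real part of $Z$ for both choices of $y$ gives
\[
\sqrt{\pi p/2}\,\big(J_n(x)+iY_n(x)\big)=e^{i(\Phi-\pi/4)}+O(\varepsilon).
\]
Since $\sinh t\ge t$, the last integral in \eqref{eq:schlafli} is at most $2/(x-n)$. This proves \eqref{eq:integral}.

Now take $y=J_n$ and put
\[
\Theta=\theta/\pi+1/4+s=\Phi/\pi+s+O(\varepsilon).
\]
In the Dirichlet case $\Theta$ is an integer exactly when $\operatorname{Re}Z=0$, and in the Neumann case exactly when $\operatorname{Im}Z=0$. In both cases these are the points $x_{n,k}>n$. At such a point $\sin2\theta=0$, so $\Theta'>0$ by \eqref{eq:theta}. Thus $\lfloor\Theta\rfloor$ and $N_n$ are right-continuous step functions with the same jumps, and their difference is constant on $(n,\infty)$. By \eqref{eq:mcmahon} the integer $\Theta(x_{n,k})$ is $k+o(1)$, so it equals $k=N_n(x_{n,k})$ for large $k$. Hence $N_n=\lfloor\Theta\rfloor$, which is \eqref{eq:count}.
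\end{proof}

\section{Short Exponential Sums}\label{sec:sums}

For an integer $h\ge1$ and real $x>0$ let
\[
\sigma_h(x)=\sup_{\alpha,I}\Big|\frac1h\sum_{m\in I}e^{ix\sin(\alpha+\pi m/h)}\Big|,
\]
where $\alpha$ runs over $\mathbb R$ and $I$ over the sets of at most $h$ consecutive integers. Trivially $\sigma_h\le1$.

\begin{proposition}\label{prop:sigma}
If $1\le h\le\mu^{3/7}$, then $\sigma_h(2h\mu)\lesssim(\mu/h^4)^{1/80}$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:riemann}
\sigma_h(x)\lesssim x^{-1/2}+x/h .
\end{equation}
Indeed, the average defining $\sigma_h(x)$ is a Riemann sum for $\pi^{-1}\int e^{ix\sin t}\,dt$ over an interval of length at most $\pi$, and it differs from the integral by $O(x/h)$. The set where $|\cos t|<x^{-1/2}$ contributes $O(x^{-1/2})$ to the integral. The rest consists of $O(1)$ intervals on which $1/\cos t$ is monotone, and an integration by parts bounds the contribution of each by $O(x^{-1/2})$.

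Next we use differencing to reduce the size of $x$. Let $R$ be an integer with $1\le R\le h$. Put $u_m=e^{ix\sin(\alpha+\pi m/h)}$ for $m\in I$ and $u_m=0$ otherwise. In the identity $R\sum_mu_m=\sum_m\sum_{r=1}^Ru_{m+r}$ at most $2h$ values of $m$ contribute on the right. The Cauchy--Schwarz inequality therefore gives
\[
R^2\Big|\sum_mu_m\Big|^2\le2h\sum_m\Big|\sum_{r=1}^Ru_{m+r}\Big|^2
\le2h\Big(Rh+2R\sum_{r=1}^R\Big|\sum_mu_{m+r}\overline{u_m}\Big|\Big).
\]
For $m\in I\cap(I-r)$ we have
\[
u_{m+r}\overline{u_m}=e^{ic_rx\sin(\alpha_r+\pi m/h)},\qquad c_r=2\sin\frac{\pi r}{2h}\asymp\frac rh,
\]
with $\alpha_r=\alpha+\pi/2+\pi r/(2h)$. Hence $\sigma_h(x)^2\le 2R^{-1}+4R^{-1}\sum_{r=1}^R\sigma_h(c_rx)$. By convexity it follows that
\[
\sigma_h(x)^{2j}\lesssim\frac1R+\frac1R\sum_{r=1}^R\sigma_h(c_rx)^j\qquad(j=1,2,4,8).
\]
We apply this with $j=8,4,2,1$ in turn, and then use \eqref{eq:riemann} together with $\sum_{r\le R}r^{-1/2}\lesssim R^{1/2}$. The result is
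\begin{equation}\label{eq:four}
\begin{split}
\sigma_h(x)^{16}&\lesssim\frac1R+\frac1{R^4}\sum_{1\le r_1,\dots,r_4\le R}\sigma_h(c_{r_1}c_{r_2}c_{r_3}c_{r_4}x)\\
&\lesssim\frac1R+\Big(\frac{xR^4}{h^4}\Big)^{-1/2}+\frac{xR^4}{h^5}.
\end{split}
\end{equation}

The proposition is trivial if $h^4\le\mu$. Otherwise take $x=2h\mu$ and $R=\lfloor(h^4/\mu)^{1/5}\rfloor\ge1$. The assumption $h\le\mu^{3/7}$ gives $R^3\le h$, so this $R$ is admissible. Since $xR^4/h^4\asymp h/R$, the right side of \eqref{eq:four} is
\[
\lesssim R^{-1}+(R/h)^{1/2}\lesssim R^{-1}\asymp(\mu/h^4)^{1/5}.\qedhere
\]
\end{proof}

\section{The Lattice Point Problem}\label{sec:lattice}

Recall that $M=\lfloor\mu-\mu^{3/5}\rfloor$. By \eqref{eq:sizes},
\begin{equation}\label{eq:small}
\varepsilon(n,\mu)\le\mu^{-2/5}\qquad(0\le n\le M).
\end{equation}
The next lemma reduces the exponential sums attached to $G$ to those of Section \ref{sec:sums}.

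\begin{lemma}\label{lem:transform}
For every integer $h\ge1$,
\[
\sum_{n=0}^Me\big(hG(n)\big)\lesssim(h\mu)^{1/2}\sigma_h(2h\mu)\log\mu+\mu^{3/5}.
\]
\end{lemma}

\begin{proof}
By homogeneity, $2\pi hG(n)=\Phi(2hn,2h\mu)$ and $\varepsilon(2hn,2h\mu)\le\varepsilon(n,\mu)$. We may therefore apply \eqref{eq:integral} with order $2hn$ and argument $2h\mu$. The error is $O(\mu^{-2/5}+\mu^{1/2}/(\mu-n))$, and its sum over $0\le n\le M$ is $O(\mu^{3/5})$. Thus
\[
\sum_{n=0}^Me\big(hG(n)\big)=e^{i\pi/4}\sqrt{\frac h\pi}\int_0^\pi e^{2ih\mu\sin t}\,W(ht)\,dt+O(\mu^{3/5}),
\]
where
\[
W(u)=\sum_{n=0}^M(\mu^2-n^2)^{1/4}e^{-2inu}.
\]
The function $W$ has period $\pi$. Writing $t=(u+\pi m)/h$ with $0\le u\le\pi$ and $0\le m<h$, we see that the integral equals
\[
\int_0^\pi W(u)\cdot\frac1h\sum_{m=0}^{h-1}e^{2ih\mu\sin(u/h+\pi m/h)}\,du .
\]
Its modulus is at most $\sigma_h(2h\mu)\int_0^\pi|W|$. The coefficients of $W$ are positive and decreasing, so partial summation gives $|W(u)|\le\mu^{1/2}\min(\mu,1/|\sin u|)$. Hence $\int_0^\pi|W|\lesssim\mu^{1/2}\log\mu$, and the lemma follows.
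\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $H$ be an integer with $1\le H\le\mu^{3/7}$. The shift $b$ does not affect the modulus of $\sum_n e(h(G(n)+b))$. So Lemma \ref{lem:ET}, Lemma \ref{lem:transform} and Proposition \ref{prop:sigma} give
\begin{align*}
\sum_{n=0}^M\psi\big(G(n)+b\big)
&\lesssim\frac\mu H+\sum_{h=1}^H\frac1h\Big((h\mu)^{1/2}\Big(\frac{\mu}{h^4}\Big)^{1/80}\log\mu+\mu^{3/5}\Big)\\
&\lesssim\frac\mu H+\big(\mu^{41/80}H^{9/20}+\mu^{3/5}\big)\log\mu .
\end{align*}
With $H=\lfloor\mu^{39/116}\rfloor$ this is $O(\mu^{77/116}\log\mu)$, and $77/116=2/3-1/348$.
\end{proof}

\section{From Lattice Points to Eigenvalues}\label{sec:spectrum}

It remains to insert \eqref{eq:count} into \eqref{eq:separation}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the main term. Extend $G$ by zero to $t>\mu$. Its derivative, which is $-\pi^{-1}\arccos(t/\mu)$ on $[0,\mu]$, is continuous and nondecreasing on $[0,\infty)$ and takes values in $[-1/2,0]$. The trapezoidal rule on $[n,n+1]$ has error at most $G'(n+1)-G'(n)$. Hence
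\[
\sum_{|n|\le\mu}G(|n|)=2\int_0^\mu G(t)\,dt+O(1)=\frac{\mu^2}4+O(1).
\]
Also $\sum_{|n|\le\mu}(s-1/2)=\mp\mu/2+O(1)$. By \eqref{eq:separation} we obtain
\[
\mathcal R_{disk}(\mu)=\sum_{|n|\le\mu}E_{|n|}+O(1),\qquad E_n:=N_n(\mu)-G(n)-s+\tfrac12 .
\]
Since $E_0=O(1)$ by \eqref{eq:count}, it suffices to bound $\sum_{0\le n\le\mu}E_n$.

For $0\le n\le M$, \eqref{eq:count} and \eqref{eq:small} give
\[
\lfloor G(n)+s-\delta\rfloor\le N_n(\mu)\le\lfloor G(n)+s+\delta\rfloor,
\]
where $\delta=C\mu^{-2/5}$ and $C$ is an absolute constant. Equivalently,
\[
-\delta-\psi\big(G(n)+s-\delta\big)\le E_n\le\delta-\psi\big(G(n)+s+\delta\big).
\]
Theorem \ref{thm:lattice} with $b=s\pm\delta$ now shows that
\[
\sum_{n=0}^ME_n\lesssim\mu^{3/5}+\mu^{2/3-1/348}\log\mu .
\]

For $M<n\le\mu-1$, \eqref{eq:count} and \eqref{eq:sizes} give $E_n\lesssim1+\mu^{1/2}(\mu-n)^{-3/2}$. These terms contribute $O(\mu^{3/5})$ in total.

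The only term left is $n=\lfloor\mu\rfloor$. Here \eqref{eq:count} and \eqref{eq:sizes} give $0\le N_n(\mu)\le N_n(n+1)\lesssim\mu^{1/2}$ and $G(n)\lesssim\mu^{1/2}$, so $E_n\lesssim\mu^{1/2}$. Adding the three contributions completes the proof.
\end{proof}

\appendix
\section{A Standard Inequality}

We record the form of the Erd\H os--Tur\'an inequality used in Section \ref{sec:lattice}.

\begin{lemma}\label{lem:ET}
For all real $t_1,\dots,t_L$ and every integer $H\ge1$,
\[
\sum_{l=1}^L\psi(t_l)\lesssim\frac LH+\sum_{h=1}^H\frac1h\Big|\sum_{l=1}^Le(ht_l)\Big| .
\]
\end{lemma}

\begin{proof}
The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} states that this bound holds for
\[
\#\{l: t_l-\lfloor t_l\rfloor<u\}-Lu,
\]
uniformly in $0\le u\le1$. The integral of this expression over $0\le u\le 1$ is $-\sum_l\psi(t_l)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

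\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{On the remainder in the Weyl formula for the Euclidean disk}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{29} (2010--2011), 1--13.

\bibitem{FLPS1} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, \emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. \textbf{234} (2023), 129--169.

\bibitem{FLPS2} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal. \textbf{56} (2024); arXiv:2402.06956.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{GJWY} J. Guo, T. Jiang, Z. Wang and X. Yang, \emph{Bessel functions and Weyl's law for balls and spherical shells}, Adv. Math. \textbf{484} (2026), 110715.

\bibitem{GMWW} J. Guo, W. M\"uller, W. Wang and Z. Wang, \emph{The Weyl formula for planar annuli}, J. Funct. Anal. \textbf{281} (2021), 109063.

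\bibitem{GWW} J. Guo, W. Wang and Z. Wang, \emph{An improved remainder estimate in the Weyl formula for the planar disk}, J. Fourier Anal. Appl. \textbf{25} (2019); arXiv:1705.07308.

\bibitem{Hux03} M. N. Huxley, \emph{Exponential sums and lattice points III}, Proc. London Math. Soc. (3) \textbf{87} (2003), 591--609.

\bibitem{Hux24} M. N. Huxley, \emph{Lattice points and Weyl's formula for the disc}, Acta Arith. \textbf{214} (2024), 89--107.

\bibitem{Ivrii} V. Ya. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, New York, 1974.

\bibitem{KF} N. V. Kuznetsov and B. V. Fedosov, \emph{An asymptotic formula for eigenvalues of a circular membrane}, Differ. Uravn. \textbf{1} (1965), 1682--1685.

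\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Sher} D. A. Sher, \emph{Joint asymptotic expansions for Bessel functions}, Pure Appl. Anal. \textbf{5} (2023), 461--505.

\bibitem{SPSUS} M. Sieber, H. Primack, U. Smilansky, I. Ussishkin and H. Schanz, \emph{Semiclassical quantization of billiards with mixed boundary conditions}, J. Phys. A \textbf{28} (1995); arXiv:chao-dyn/9502015.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Randwertaufgabe der Strahlungstheorie und asymptotische Spektralgesetze}, J. Reine Angew. Math. \textbf{143} (1913), 177--202.

\end{thebibliography}

\end{document}
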